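\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Elliptic measure in Reifenberg flat domains: short proofs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Milakis and Toro on divergence form operators in locally flat domains. Asymptotically optimal doubling comes from a blow-up. The small $BMO$ and $VMO$ estimates for the logarithm of the elliptic kernel then follow from a Rellich identity and the John--Nirenberg inequality, by induction on the scale. Carleson perturbations of the Laplacian are handled by one more integration by parts. No approximating Lipschitz domains and no earlier result on absolute continuity are used.
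\end{abstract}

\section{Introduction}

This paper concerns the elliptic measure $\omega$ of an operator $L=\dv(A\nabla)$ in a domain $\Omega\subset\R^{n+1}$ whose boundary is close to a plane at all small scales. Milakis and Toro \cite{MT} obtained the following results. If $A$ is H\"older continuous and $\Omega$ is Reifenberg flat with vanishing constant, then $\omega$ is asymptotically optimally doubling. If $A$ is H\"older continuous and $\Omega$ is a chord arc domain with small (resp.\ vanishing) constant, then the logarithm of the kernel $k=d\omega/d\sigma$ has small (resp.\ vanishing) mean oscillation. If $L$ is a Carleson perturbation of the Laplacian in a chord arc domain with small constant, then $\omega\in A_\infty(d\sigma)$. We prove all of these from the classical estimates for positive solutions in non-tangentially accessible (NTA) domains.

For the Laplacian, Dahlberg \cite{D} proved the reverse H\"older inequality for $k$ in Lipschitz domains, and Jerison and Kenig \cite{JK3} proved that $\log k\in VMO$ in $C^1$ domains. Kenig and Toro \cite{KT1} passed to chord arc domains with vanishing constant by comparing them with Lipschitz domains, using Semmes' decomposition \cite{S}. The argument of \cite{MT} follows this scheme. Bortz, Toro and Zhao \cite{BTZ1} observed that it relies on an estimate in Lipschitz domains which had not been established. They proved that estimate by means of the perturbation theory that grew out of the Kato problem. David, Li and Mayboroda \cite{DLM} later treated the larger class of Dahlberg--Kenig--Pipher operators with small constant. Their proof combines the half space theorem of \cite{BTZ2} with compactness, a change of variables and approximation by Lipschitz graphs. The perturbation theorem of Fefferman, Kenig and Pipher \cite{FKP} was extended to all chord arc domains in \cite{MPT}. Shorter proofs \cite{CHMT,FP} go through the characterization of $A_\infty$ by Carleson measure estimates for bounded solutions. Thus it is the proofs below, and not the statements, that we offer as new.

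We work in $\Omega$ itself. Let $u$ be the Green function, and let $\Theta_s$ be the density of $\omega$ at scale $s$, normalized to be $1$ on a given ball. In that ball $u$ is close to a linear function $\ell$, and we form the Rellich vector field of $u-\ell$. At the scale of the ball this field is small. Its flux through the boundary at scale $s$ is a multiple of $\int(\Theta_s-1)^2d\sigma$, up to an error which is small if $\Theta_s$ is bounded in $L^4$. So an $L^4$ bound makes $\log\Theta_s$ small in $BMO$. The John--Nirenberg inequality then gives the $L^4$ bound at scale $s/2$, and the argument repeats. For perturbations of the Laplacian we do the same flux computation with another field, and obtain a bound for the relative entropy of harmonic measure with respect to $\omega$.

Several ingredients are borrowed. Blow-ups of the Green function in flat domains go back to \cite{KT2}; for variable coefficients see \cite{AM,TZ}. The use of Rellich identities for harmonic measure is due to Jerison and Kenig \cite{JK1}. Lemma \ref{normal} is a form of a known fact \cite{S,KT1}. Integration by parts against the logarithm of a quotient involving the Green function appears in \cite{FLM}.

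Section \ref{prelim} contains the definitions, the statements and the classical tools. Doubling is proved in Section \ref{doubling}, and the results on chord arc domains in Section \ref{chord}.

\section{Preliminaries and statement of results.}\label{prelim}

Throughout, $\Omega\subset\R^{n+1}$ is a bounded domain and $d(Y)=\dist(Y,\partial\Omega)$. We write $\Delta(Q,r)=\partial\Omega\cap B(Q,r)$ for $Q\in\partial\Omega$, $\sigma$ for the restriction of $\mathcal H^n$ to $\partial\Omega$, and $b_n$ for the volume of the unit ball of $\R^n$.

\begin{defn}
The domain $\Omega$ is $(\delta,R)$-Reifenberg flat if for all $Q\in\partial\Omega$ and $0<r\le R$ there is a unit vector $m$ such that, inside $B(Q,r)$, the boundary is within Hausdorff distance $\delta r$ of the plane $Q+m^\perp$, and
\begin{equation}\label{sep}
\begin{aligned}
&\{Y\in B(Q,r):(Y-Q)\cdot m>2\delta r\}\subset\Omega,\\
&\{Y\in B(Q,r):(Y-Q)\cdot m<-2\delta r\}\subset\Omega^c.
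\end{aligned}
\end{equation}
We call $m$ a \emph{normal at $(Q,r)$}. If in addition $\Omega$ has finite perimeter and $\sigma(\Delta(Q,r))\le(1+\delta)b_nr^n$ for the same $Q$ and $r$, then $\Omega$ is a $(\delta,R)$-chord arc domain (CAD). In either case $\Omega$ has \emph{vanishing constant} if for every $\delta>0$ the condition holds with some $R>0$.
\end{defn}

As in \cite{KT1,MT}, $\delta$ is always below a small dimensional constant. It then suffices to require \eqref{sep} for $r=R$, and $\Omega$ is NTA, with constants depending only on $n$ at scales small compared with $R$; see \cite[Sections 2 and 3]{KT1}.

We consider $L=\dv(A\nabla)$, where $A$ is a symmetric matrix on $\R^{n+1}$ with $\lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2$. Its elliptic measure with a fixed pole $X\in\Omega$ is denoted by $\omega$. Let
$$w(r)=\sup_{|Y-Y'|\le r}|A(Y)-A(Y')|.$$
The class $\mathcal L(\lambda,\Lambda,\alpha)$ of \cite{MT} is defined by $w(r)\le c_0r^\alpha$. Its members satisfy the Dini condition $\int_0^1w(t)\,dt/t<\infty$. We say that $L$ is a \emph{perturbation of the Laplacian} if $a(Y)=\sup_{B(Y,d(Y)/2)}|I-A|$ satisfies
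\begin{equation}\label{carl}
\int_{\Omega\cap B(Q,r)}\frac{a^2}{d}\,dY\le C_0\,\sigma(\Delta(Q,r)),\qquad Q\in\partial\Omega,\quad 0<r<\operatorname{diam}\Omega.
\end{equation}
No continuity is assumed in this case.

The following statements contain Theorems 2.8, 2.9, 2.10 and 2.14 of \cite{MT}, in that order.

\begin{thm}\label{A}
Suppose that $\Omega$ is Reifenberg flat with vanishing constant and that $w(r)\to0$ as $r\to0$. Then for every $\tau\in(0,1)$,
$$\lim_{r\to0}\ \sup_{Q\in\partial\Omega}\left|\frac{\omega(\Delta(Q,\tau r))}{\omega(\Delta(Q,r))}-\tau^n\right|=0.$$
\end{thm}

\begin{thm}\label{B}
For each $\eps_0\in(0,1)$ there is $\delta=\delta(n,\lambda,\Lambda,\eps_0)>0$ with the following property. If $\Omega$ is a $(\delta,R)$-CAD and $A$ satisfies the Dini condition, then $d\omega=k\,d\sigma$, and on every surface ball $\Delta$ of radius at most $r_*$,
$$\fint_\Delta\Big|\log k-\fint_\Delta\log k\,d\sigma\Big|\,d\sigma\le\eps_0,\qquad
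\Big(\fint_\Delta k^p\,d\sigma\Big)^{1/p}\le(1+\eps_0)\fint_\Delta k\,d\sigma$$
for all $1\le p\le1/\eps_0$. Here $r_*>0$ depends only on $n,\lambda,\Lambda,\eps_0,R,w$ and a lower bound for $d(X)$.
\end{thm}

\begin{cor}\label{C}
If $\Omega$ is a chord arc domain with vanishing constant and $A$ satisfies the Dini condition, then $\log k\in VMO(\partial\Omega)$.
\end{cor}

\begin{thm}\label{P}
There is $\delta(n)>0$ such that $\omega\in A_\infty(d\sigma)$ whenever $\Omega$ is a $(\delta,R)$-CAD with $\delta\le\delta(n)$ and $L$ is a perturbation of the Laplacian.
\end{thm}

The letter $C$, and the constants in $O(\cdot)$ and $\simeq$, depend only on $n,\lambda,\Lambda$, and in the proof of Theorem \ref{P} also on $C_0$. We set
$$\Theta_r(Q)=\frac{\omega(\Delta(Q,r))}{b_nr^n},\qquad f_r=\log\Theta_r .$$
Let $u$ be the Green function with pole $X$, extended by zero outside $\Omega$. If $\varphi$ is smooth with compact support in $\R^{n+1}\setminus\{X\}$, then $u\varphi\in W^{1,2}_0(\Omega)$ and
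\begin{equation}\label{riesz}
\int\varphi\,d\omega=-\int_\Omega A\nabla u\cdot\nabla\varphi\,dY.
\end{equation}
We will often multiply $u$ and $\omega$ by the same positive constant. This affects neither \eqref{riesz} nor the next lemma, which collects the classical estimates for bounded measurable coefficients \cite{CFMS,JK2}, \cite[Chapter 1]{K}.

\begin{lemma}\label{nta}
There is $K_0=K_0(n)$ such that if $\Omega$ is $(\delta,R)$-Reifenberg flat, $Q\in\partial\Omega$ and $K_0r\le\min\{R,|X-Q|\}$, then:
\begin{itemize}
\item[(i)] $0<\omega(\Delta(Q,2r))\le C\omega(\Delta(Q,r))$;
\item[(ii)] $\int_{B(Q,r)}(|\nabla u|^2+r^{-2}u^2)\,dY\le C\,\Theta_r(Q)^2r^{n+1}$;
\item[(iii)] $u(Y)\simeq r\,\Theta_r(Q)$ if $Y\in\Omega$ and $|Y-Q|=d(Y)=r$.
\end{itemize}
\end{lemma}

We also need the John--Nirenberg inequality in local form. See \cite[Section 5]{ABMY}, where the proof involves only balls inside a fixed dilate of the given one.

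\begin{lemma}\label{jn}
Assume that $\frac12\le\sigma(\Delta(Q,r))/(b_nr^n)\le2$ for all $Q\in\partial\Omega$ and $r\le r_0$. There is $K=K(n)\ge2$ such that, if $f$ has mean oscillation at most $\gamma$ on all surface balls of radius at most $r_0$, then
$$\fint_\Delta\exp\Big(\frac1{K\gamma}\Big|f-\fint_\Delta f\,d\sigma\Big|\Big)\,d\sigma\le2$$
on all surface balls $\Delta$ of radius at most $r_0/K$.
\end{lemma}

\section{Asymptotic doubling on Reifenberg flat domains.}\label{doubling}

The next lemma says that at any single small scale $\omega$ is nearly flat and $u$ is nearly linear.

\begin{lemma}\label{flat}
For each $\eps\in(0,1)$ there is $\eta=\eta(n,\lambda,\Lambda,\eps)>0$ with the following property. Let $\Omega$ be $(\delta,R)$-Reifenberg flat, let $Q\in\partial\Omega$, and assume that
\begin{equation}\label{adm}
\delta\le\eta,\qquad r/\eta\le\min\{R,|X-Q|\},\qquad w(r/\eta)\le\eta.
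\end{equation}
Then
\begin{equation}\label{fa}
|f_t(P)-f_r(Q)|\le\eps\quad\text{for }P\in\Delta(Q,r/\eps)\text{ and }\eps r\le t\le r/\eps,
\end{equation}
and, if $m$ is a normal at $(Q,r)$,
\begin{equation}\label{fb}
\int_{\Omega\cap B(Q,r)}\Big|\nabla u-\frac{\Theta_r(Q)}{A(Q)m\cdot m}\,m\Big|^2dY\le\eps^2\,\Theta_r(Q)^2r^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $\Omega_j,A_j,u_j,\omega_j$ with $\eta_j\to0$. After a similarity and a normalization, $Q=0$, $r=1$, $\omega_j(B(0,1))=b_n$, and $m$ does not depend on $j$. Let $H=\{Y\cdot m>0\}$. For fixed $T\ge1$, a normal at $(0,T)$ differs from $m$ by $O(\eta_jT)$. Hence in $B(0,T)$ the sets $\Omega_j$ and $H$ agree outside a slab around $\partial H$ whose width tends to zero.

By Lemma \ref{nta}(i) and (ii), $\omega_j(B(0,T))$ and $\|u_j\|_{W^{1,2}(B(0,T))}$ are bounded by a constant $C(T)$ for large $j$. Along a subsequence, $A_j$ tends locally uniformly to a constant matrix $A_\infty$, and $u_j\to u_\infty$ weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is nonnegative, vanishes outside $H$, and solves $\dv(A_\infty\nabla u_\infty)=0$ in $H$. After a linear change of variables it is a nonnegative harmonic function in a half space with zero boundary values. Therefore $u_\infty=c\,(Y\cdot m)^+$.

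By \eqref{riesz}, $\omega_j$ converges weakly to $c(A_\infty m\cdot m)\,\mathcal H^n|_{\partial H}$. This measure does not charge spheres, so the normalization gives $c(A_\infty m\cdot m)=1$. For the same reason $\omega_j(B(P_j,t_j))\to b_nt^n$ whenever $P_j\in\partial\Omega_j$ converges and $t_j\to t>0$. Thus \eqref{fa} holds for large $j$.

For $0\le\zeta\in C_c^\infty(\R^{n+1})$, testing the equation with $\zeta u_j$ gives
\begin{align*}
\int\zeta A_j\nabla u_j\cdot\nabla u_j&=-\int u_jA_j\nabla u_j\cdot\nabla\zeta\\
&\longrightarrow-\int u_\infty A_\infty\nabla u_\infty\cdot\nabla\zeta=\int\zeta A_\infty\nabla u_\infty\cdot\nabla u_\infty .
\end{align*}
So $\nabla u_j\to c\,m\mathbf 1_H$ strongly in $L^2_{\rm loc}$, and \eqref{fb} also holds for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $0<\eps<\tau$, and choose $R$ so that $\Omega$ is $(\eta,R)$-Reifenberg flat. For small $r$, \eqref{adm} holds at every $Q$. By \eqref{fa}, the quotient in the theorem lies between $\tau^n\exp(-\eps)$ and $\tau^n\exp(\eps)$.
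\end{proof}

In the quantitative form of this result, \cite[Theorem 3.1]{MT}, the distance required of the pole does not depend on the ratio of the radii. We record this refinement, although it is not used later.

\begin{cor}
Let $L\in\mathcal L(\lambda,\Lambda,\alpha)$ and $R,\eps>0$. There is $M=M(n,\lambda,\Lambda,\alpha,c_0R^\alpha,\eps)$ such that for each $\tau\in(0,1]$ there is $\delta>0$ with the following property. If $\Omega$ is $(\delta,R)$-Reifenberg flat, $Mr\le\min\{R,|X-Q|\}$ and $Q_1,Q_2\in\Delta(Q,r)$, then $|f_{\tau r}(Q_1)-f_r(Q_2)|\le\eps$.
\end{cor}

\begin{proof}
Otherwise, for each large integer $M$ there are a ratio $\tau_M$ and a sequence of counterexamples with $\delta\to0$. Normalize them as above. The matrices then have $C^\alpha$ seminorm at most $c_0(R/M)^\alpha$. For fixed $M$, the same compactness argument gives a matrix $A_M$ and a nonnegative solution $u_M$ in $H\cap B(0,M/K_0)$ which vanishes on $\partial H$. Moreover $\|u_M\|_{W^{1,2}(B(0,T))}\le C(T)$ for $T\le M/K_0$.

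By the boundary Schauder estimate \cite[Section 8.11]{GT}, the $u_M$ are uniformly bounded in $C^{1,\alpha/2}(\overline H\cap B(0,3))$. By \eqref{riesz}, the limit measure has density $k_M=A_M\nabla u_M\cdot m$ on $\partial H$. The mean of $k_M$ over the unit disc is $1$, and the ratio of its means over some two discs in $B(0,2)$ is at least $\exp(\eps)$. But as $M\to\infty$, a subsequence of $u_M$ tends to a linear function in $H$, as before. The convergence is in $C^1(\overline H\cap B(0,2))$, so $k_M\to1$ uniformly on $\partial H\cap B(0,2)$. This is a contradiction.
\end{proof}

\section{The elliptic kernel on chord arc domains.}\label{chord}

From now on $\Omega$ is a $(\delta,R)$-CAD. Let $\nu$ be the inner unit normal on the reduced boundary, and put $\nu=0$ on the rest of $\partial\Omega$. The Gauss--Green formula reads
\begin{equation}\label{gg}
\int_\Omega\nabla\varphi\,dY=-\int\varphi\,\nu\,d\sigma
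\end{equation}
for Lipschitz $\varphi$ with compact support.

\begin{lemma}\label{normal}
If $r\le R$ and $m$ is a normal at $(Q,r)$, then
$$\sigma(\Delta(Q,r))\ge(1-C\delta^{1/2})b_nr^n,\qquad\int_{\Delta(Q,r)}|\nu-m|^2d\sigma\le C\delta^{1/2}r^n.$$
\end{lemma}

\begin{proof}
Let $\varphi(Y)=\min\{1,(r-|Y-Q|)^+/(\delta^{1/2}r)\}$ and $H=\{(Y-Q)\cdot m>0\}$. In $B(Q,r)$ the sets $\Omega$ and $H$ differ by a set of volume at most $C\delta r^{n+1}$. Applying \eqref{gg} to both of them, we get
$$\int\varphi\,\nu\cdot m\,d\sigma\ge\int_{\partial H}\varphi\,d\mathcal H^n-C\delta^{1/2}r^n\ge(1-C\delta^{1/2})b_nr^n.$$
This proves the first inequality. The second follows from the upper bound on $\sigma$ and the pointwise inequality $|\nu-m|^2\le2(1-\nu\cdot m)\le4(1-\varphi\,\nu\cdot m)$.
\end{proof}

In particular the hypothesis on $\sigma$ in Lemma \ref{jn} holds at all scales below $R$.

Both remaining theorems use the following decomposition. Given $Q\in\partial\Omega$ and $0<s\le r$, take $\varphi\in C_c^\infty(B(Q,2r))$ with $0\le\varphi\le1$, $\varphi=1$ on $B(Q,r)$ and $|\nabla\varphi|\le C/r$. Multiply it by a Whitney partition of unity for the positive $1$-Lipschitz function $\max\{s,d\}$. This gives a finite sum $\varphi=\sum\varphi_i$ of nonzero functions with
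$$0\le\varphi_i\in C_c^\infty(B_i),\quad B_i=B(Y_i,t_i/5),\quad t_i=\max\{s,d(Y_i)\},\quad|\nabla\varphi_i|\le C/t_i,$$
where the balls $B_i$ have bounded overlap. Since $B_i$ meets $B(Q,2r)$, both $t_i$ and $|Y_i-Q|$ are at most $5r/2$. Let $P_i$ be a boundary point nearest to $Y_i$. Then
$$B_i\subset B(P_i,2t_i)\subset B(Q,10r).$$
For each $t$, the balls $B(P_i,2t_i)$ with $t\le t_i<2t$ also have bounded overlap.

Let $I_\partial$ be the set of indices with $d(Y_i)<s$, so that $t_i=s$. Let $I_\Omega$ be the set of indices with $d(Y_i)\ge s$ and $Y_i\in\Omega$, so that $\overline{B_i}\subset\Omega$. The other balls miss $\overline\Omega$. Hence $\sum_{I_\partial}\varphi_i=\varphi$ on $\partial\Omega$, and for every vector field $W$ integrable on $\Omega\cap B(Q,2r)$,
\begin{equation}\label{flux}
-\sum_{I_\partial}\int_\Omega W\cdot\nabla\varphi_i=\sum_{I_\Omega}\int_\Omega W\cdot\nabla\varphi_i-\int_\Omega W\cdot\nabla\varphi .
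\end{equation}

We turn to Theorem \ref{B}. Let $\eps\le1/(10K)$ be a small number, to be chosen at the end. Let $\eta\le\min\{\eps,1/K_0\}$ be as in Lemma \ref{flat}, and assume $\delta\le\min\{\eta,\eps^4\}$. Choose $r_0>0$ with
$$r_0/\eta\le\min\{R,d(X)\},\qquad w(r_0/\eta)\le\eta,\qquad\int_0^{r_0}w(t)\,\frac{dt}t\le\eps .$$
Then Lemmas \ref{nta}, \ref{flat} and \ref{normal} apply to all balls centered on $\partial\Omega$ of radius at most $r_0$. The main estimate is the following.

\begin{prop}\label{key}
Let $Q\in\partial\Omega$ and $0<s\le r\le r_0/10$, and normalize $u$ and $\omega$ so that $\Theta_{10r}(Q)=1$. If
\begin{equation}\label{L4}
\fint_{\Delta(Q,10r)}\Theta_t^4\,d\sigma\le3\quad\text{for all }s\le t\le10r,
\end{equation}
then $\fint_{\Delta(Q,r)}(\Theta_s-1)^2\,d\sigma\le C\eps$.
\end{prop}

\begin{proof}
Let $e$ be a normal at $(Q,10r)$ and $\kappa=A(Q)e\cdot e$. For a symmetric matrix $S$ and a vector $\xi$, put
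$$V(S,\xi)=2(e\cdot\xi)S\xi-(S\xi\cdot\xi)e.$$
Rellich's identity, which is checked by differentiating, says that $\dv V(S,\nabla v)=0$ if $S$ is constant and $\dv(S\nabla v)=0$. We apply \eqref{flux} to
$$W=V(A,\nabla u-e/\kappa).$$

\emph{The top scale.} Since $V$ is quadratic in $\xi$, \eqref{fb} at $(Q,10r)$ gives
\begin{equation}\label{top}
\Big|\int_\Omega W\cdot\nabla\varphi\Big|\le\frac Cr\int_{\Omega\cap B(Q,2r)}|\nabla u-e/\kappa|^2\le C\eps^2r^n.
\end{equation}

\emph{Interior balls.} Let $i\in I_\Omega$ and $S=A(Y_i)$. Let $v$ solve $\dv(S\nabla v)=0$ in $B_i$ with $u-v\in W_0^{1,2}(B_i)$. Testing both equations with $u-v$ gives
$$\|\nabla u-\nabla v\|_{L^2(B_i)}\le Cw(t_i)\|\nabla u\|_{L^2(B_i)}.$$
The function $v-e\cdot Y/\kappa$ solves the same equation as $v$, so the field $V(S,\nabla v-e/\kappa)$ is divergence free in $B_i$. Subtracting it from $W$ and using Lemma \ref{nta}(ii), we find
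$$\Big|\int W\cdot\nabla\varphi_i\Big|\le C\,\frac{w(t_i)}{t_i}\int_{B_i}(1+|\nabla u|^2)\le Cw(t_i)\big(1+\Theta_{2t_i}(P_i)^2\big)t_i^n .$$
Fix $t=2^js\le5r/2$ with $j\ge0$. If $t\le t_i<2t$, then $\Theta_t\simeq\Theta_{2t_i}(P_i)$ on $\Delta(P_i,2t_i)$ by \eqref{fa}. By bounded overlap and \eqref{L4}, these indices contribute at most
$$Cw(2t)\int_{\Delta(Q,10r)}(1+\Theta_t^2)\,d\sigma\le Cw(2t)r^n.$$
Summing over $j$, we obtain
\begin{equation}\label{mid}
\sum_{I_\Omega}\Big|\int W\cdot\nabla\varphi_i\Big|\le Cr^n\int_0^{10r}w(t)\,\frac{dt}t\le C\eps r^n.
\end{equation}

\emph{Boundary balls.} Let $i\in I_\partial$, $\Delta_i=\Delta(P_i,2s)$ and $\theta_i=\Theta_{2s}(P_i)$, and let $m_i$ be a normal at $(P_i,2s)$. Define the constant vectors
$$\xi_i=\frac{\theta_i\,m_i}{A(P_i)m_i\cdot m_i}-\frac e\kappa,\qquad W_i=V(A(Q),\xi_i).$$
We have $|A-A(Q)|\le\eps$ on $B(Q,10r)$. Hence \eqref{fb} at $(P_i,2s)$ and the Cauchy--Schwarz inequality give $\int_{\Omega\cap B_i}|W-W_i|\le C\eps(1+\theta_i^2)s^{n+1}$. By \eqref{gg},
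$$-\int_\Omega W\cdot\nabla\varphi_i=\int\varphi_i\,W_i\cdot\nu\,d\sigma+O\big(\eps(1+\theta_i^2)s^n\big).$$
Next, $|\xi_i-(\theta_i-1)e/\kappa|\le C\theta_i(\eps+|m_i-e|)$, and
$$V\big(A(Q),(\theta_i-1)e/\kappa\big)\cdot e=(\theta_i-1)^2/\kappa.$$
Since $|m_i-e|\le|\nu-m_i|+|\nu-e|$, it follows that
$$\big|W_i\cdot\nu-(\theta_i-1)^2/\kappa\big|\le C(1+\theta_i^2)\big(\eps+|\nu-m_i|+|\nu-e|\big).$$
By Lemma \ref{normal}, $\int_{\Delta_i}|\nu-m_i|\,d\sigma\le C\eps s^n$. By \eqref{fa}, $|\Theta_s-\theta_i|\le2\eps\theta_i$ on $\Delta_i$. Therefore
$$\Big|\int_\Omega W\cdot\nabla\varphi_i+\frac1\kappa\int\varphi_i(\Theta_s-1)^2d\sigma\Big|\le C\int_{\Delta_i}(1+\Theta_s^2)(\eps+|\nu-e|)\,d\sigma .$$

We sum over $I_\partial$ and use \eqref{flux}, \eqref{top} and \eqref{mid} to get
$$\frac1\kappa\int\varphi\,(\Theta_s-1)^2d\sigma\le C\eps r^n+C\int_{\Delta(Q,10r)}(1+\Theta_s^2)(\eps+|\nu-e|)\,d\sigma.$$
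The last integral is at most $C\eps r^n$, by the Cauchy--Schwarz inequality, \eqref{L4}, and Lemma \ref{normal} at $(Q,10r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $0<s\le r_0$ let
$$N(s)=\sup\Big\{\fint_{\Delta(Q,r)}|f_t-f_r(Q)|\,d\sigma:\ Q\in\partial\Omega,\ s\le t\le r\le r_0\Big\}.$$
From \eqref{fa} we have
\begin{equation}\label{step}
N(r_0)\le\eps,\qquad N(s/2)\le N(s)+\eps .
\end{equation}
Put $\gamma=1/(8K)$, so that $\eps\le\gamma$. We claim that there is $C_1=C_1(n,\lambda,\Lambda)\ge1$ such that
\begin{equation}\label{boot}
N(s)\le\gamma\quad\Longrightarrow\quad N(s)\le C_1\eps^{1/2}.
\end{equation}

Assume $N(s)\le\gamma$ and let $s\le t\le r_0$. Then $f_t$ has mean oscillation at most $2\gamma$ on every surface ball of radius at most $r_0$. For radii at least $t$ this follows from the definition of $N$, and for smaller radii from \eqref{fa}. Lemma \ref{jn} gives
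\begin{equation}\label{expo}
\fint_{\Delta(Q,\rho)}\exp\big(4|f_t-f_\rho(Q)|\big)\,d\sigma\le2\exp(4\gamma)\le3,\qquad s\le t\le\rho\le r_0/K.
\end{equation}
Let $r_1=r_0/(10K)$, and suppose first that $s\le t\le r\le r_1$. Taking $\rho=10r$ in \eqref{expo} verifies \eqref{L4}, so Proposition \ref{key} applies with $t$ in place of $s$. Write $g=f_t-f_{10r}(Q)$. Since $|g|\le|\exp g-1|\exp|g|$,
$$\fint_{\Delta(Q,r)}|g|\,d\sigma\le\Big(\fint_{\Delta(Q,r)}(\exp g-1)^2d\sigma\Big)^{1/2}\Big(\fint_{\Delta(Q,r)}\exp(2|g|)\,d\sigma\Big)^{1/2}\le C\eps^{1/2}.$$
As $|f_{10r}(Q)-f_r(Q)|\le\eps$, this is the bound required in \eqref{boot}.

Suppose now that $r_1<r\le r_0$. If $t\ge r_1$, the bound is immediate from \eqref{fa}. If $t<r_1$, cover $\Delta(Q,r)$ by a bounded number of balls $\Delta(P,r_1)$ with $P\in\Delta(Q,r)$. Apply the previous case to each of them, and note that $|f_{r_1}(P)-f_r(Q)|\le\eps$. This proves \eqref{boot}.

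Take $\eps$ so small that $C_1\eps^{1/2}+\eps\le\gamma$. By \eqref{step}, \eqref{boot} and induction on $j$, we get $N(2^{-j}r_0)\le C_1\eps^{1/2}$ for all $j\ge0$. Thus $N(s)\le C_1\eps^{1/2}$ for all $s\le r_0$.

It remains to let $s\to0$. By \eqref{expo} and the compactness of $\partial\Omega$, the functions $\Theta_s$ stay bounded in $L^2(\sigma)$. If $F\subset U\subset\partial\Omega$ with $F$ compact and $U$ relatively open, then for small $s$ Fubini's theorem gives
$$\frac12\,\omega(F)\le\int_F\frac{\sigma(\Delta(P,s))}{b_ns^n}\,d\omega(P)\le\int_U\Theta_s\,d\sigma\le\sigma(U)^{1/2}\|\Theta_s\|_{L^2(\sigma)}.$$
Hence $d\omega=k\,d\sigma$. By Lebesgue differentiation and Lemma \ref{normal}, $\Theta_s$ is eventually between $(1-C\eps^2)k$ and $(1+C\eps^2)k$ at almost every point where $k>0$, and tends to $0$ at almost every other point. Fatou's lemma now yields
$$\fint_{\Delta(Q,r)}|\log k-f_r(Q)|\,d\sigma\le C\eps^{1/2},\qquad r\le r_0.$$
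We choose $\eps$ so that $2C\eps^{1/2}\le\eps_0/K$. Then $\log k$ has mean oscillation at most $\eps_0/K$ on all surface balls of radius at most $r_0$. On those of radius at most $r_*=r_0/K$, Lemma \ref{jn} and Jensen's inequality give
$$\Big(\fint_\Delta k^{1/\eps_0}d\sigma\Big)^{\eps_0}\le2^{\eps_0}\exp\Big(\fint_\Delta\log k\,d\sigma\Big)\le(1+\eps_0)\fint_\Delta k\,d\sigma .$$
Smaller exponents follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Theorem \ref{B} applies with every $\eps_0$. So the mean oscillation of $\log k$ on $\Delta(Q,r)$ tends to zero with $r$, uniformly in $Q$.
\end{proof}

\begin{remark}
The proof also covers the nonsymmetric matrices allowed in \cite{BTZ1}. In that case $u$ solves the adjoint equation, and \eqref{riesz} and Lemma \ref{nta} hold with $A^T$ in place of $A$. In the first argument of $V$ one uses the symmetric part of the matrix. This is legitimate because a constant matrix and its symmetric part define the same operator.
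\end{remark}

We finally consider perturbations of the Laplacian. Let $\delta(n)$ be given by Theorem \ref{B} for the Laplacian with $\eps_0=1/2$. Let $u_0$, $\omega_0$ and $k_0$ be the Green function, harmonic measure and Poisson kernel with pole $X$. All radii below are so small that Lemma \ref{nta} applies to both operators and
\begin{equation}\label{rh2}
\Big(\fint_\Delta k_0^2\,d\sigma\Big)^{1/2}\le\frac32\fint_\Delta k_0\,d\sigma .
\end{equation}
Define
$$h=\log\frac{u_0}u,\qquad g_t(P)=\log\frac{\omega_0(\Delta(P,t))}{\omega(\Delta(P,t))},\qquad Z=h\nabla u_0-\frac{u_0}u\,A\nabla u.$$

\begin{lemma}\label{Z}
\begin{itemize}
\item[(i)] If $0\le\psi\in C_c^\infty(\Omega)$ is supported where $d<d(X)/2$, then
$$\int Z\cdot\nabla\psi\le C\int\psi\,\frac{a^2u_0}{d^2}.$$
\item[(ii)] If $P\in\partial\Omega$, then $Z$ is integrable on $\Omega\cap B(P,t)$. If $\psi\in C_c^\infty(B(P,t))$ and $|\nabla\psi|\le C/t$, then
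$$-\int_\Omega Z\cdot\nabla\psi=g_t(P)\int\psi\,d\omega_0+O\big(\omega_0(\Delta(P,t))\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\xi=\nabla u_0/u_0$ and $\zeta=\nabla u/u$, so that $\nabla h=\xi-\zeta$. Test the equation of $u_0$ with $h\psi$ and that of $u$ with $u_0\psi/u$, and subtract. This gives
\begin{align*}
\int Z\cdot\nabla\psi&=-\int\psi u_0\,(\xi-A\zeta)\cdot(\xi-\zeta)\\
&=-\int\psi u_0\,\big[A(\xi-\zeta)\cdot(\xi-\zeta)+(I-A)\xi\cdot(\xi-\zeta)\big]\le\frac1{4\lambda}\int\psi u_0\,a^2|\xi|^2.
\end{align*}
Since $u_0$ is positive and harmonic, $|\xi|\le C/d$ on the support of $\psi$.

(ii) Cover $\Omega\cap B(P,t)$ by balls $B=B(Y,d(Y)/5)$ centered in this set, with bounded overlap. For one of them, let $\rho=d(Y)$ and let $P'$ be a boundary point nearest to $Y$. By Harnack's inequality and Lemma \ref{nta}(iii), $|h-g_\rho(P')|\le C$ on $B$. By doubling, $|g_\rho(P')-g_t(P)|\le C(1+\log(t/\rho))$. The inequalities of Harnack and Caccioppoli and Lemma \ref{nta}(iii) give
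$$\int_B\Big(|\nabla u_0|+\frac{u_0}u|\nabla u|\Big)\le C\rho^nu_0(Y)\le C\rho\,\omega_0(\Delta(P',\rho)).$$
The surface balls $\Delta(P',\rho)$ with $2^{-j-1}t<\rho\le2^{-j}t$ lie in $\Delta(P,3t)$ and have bounded overlap. Hence
$$\int_{\Omega\cap B(P,t)}|Z-g_t(P)\nabla u_0|\le C\sum_{j\ge0}(1+j)2^{-j}\,t\,\omega_0(\Delta(P,3t))\le Ct\,\omega_0(\Delta(P,t)).$$
Now apply \eqref{riesz} to $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P}]
Fix a small surface ball $\Delta=\Delta(Q,r)$, and normalize $u$ and $\omega$ so that $\omega(\Delta)=\omega_0(\Delta)$. For $s\le r$ we apply \eqref{flux} to $Z$. By doubling, $g_{2r}(Q)=O(1)$, and $g_{2s}(P_i)=g_s+O(1)$ on $\Delta(P_i,2s)$ for $i\in I_\partial$. We use Lemma \ref{Z}(ii) for $\varphi$ and for the boundary balls, and Lemma \ref{Z}(i) for the interior balls. The result is
\begin{equation}\label{ent}
\int\varphi\,g_s\,d\omega_0\le C\omega_0(\Delta)+C\int_{\Omega\cap B(Q,2r)}\frac{u_0}d\,d\mu,\qquad d\mu=\frac{a^2}d\,dY.
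\end{equation}

The last integral is estimated by Carleson's argument. For $Y\in\Omega\cap B(Q,2r)$, let $\Delta_Y\subset\Delta(Q,6r)$ be the surface ball of radius $d(Y)$ about a boundary point nearest to $Y$. By Lemma \ref{nta}(iii), $u_0(Y)/d(Y)\le C\fint_{\Delta_Y}k_0\,d\sigma$. Let $\mathcal M$ be the maximal function of $k_0$ over the balls $\Delta_Y$. The Vitali covering lemma and \eqref{carl} give, for $\ell>0$,
$$\mu\{Y\in\Omega\cap B(Q,2r):u_0(Y)/d(Y)>C\ell\}\le C\sigma\{\mathcal M>\ell\}.$$
By the $L^2$ maximal theorem, \eqref{rh2} and doubling, the last integral in \eqref{ent} is therefore at most
$$C\int_{\Delta(Q,6r)}\mathcal M\,d\sigma\le Cr^{n/2}\|k_0\|_{L^2(\Delta(Q,6r))}\le C\omega_0(\Delta).$$

By Fubini's theorem and doubling, $\int\varphi\exp(-g_s)\,d\omega_0\le C\omega(\Delta(Q,3r))\le C\omega_0(\Delta)$. Since $x^+\le x+\exp(-x)$, we conclude that $\int_\Delta g_s^+\,d\omega_0\le C_2\,\omega_0(\Delta)$, with $C_2$ independent of $s$ and $\Delta$. As $s\to0$, $\exp(-g_s)$ tends $\omega_0$-almost everywhere to the density $D$ of the absolutely continuous part of $\omega$ with respect to $\omega_0$. Fatou's lemma gives
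$$\int_\Delta\log^+(1/D)\,d\omega_0\le C_2\,\omega_0(\Delta).$$
So $D\ge\exp(-4C_2)$ on $\Delta$, outside a set of $\omega_0$ measure at most $\omega_0(\Delta)/4$.

Let $E\subset\Delta$ satisfy $\sigma(E)\ge\frac89\sigma(\Delta)$. By \eqref{rh2}, $\omega_0(\Delta\setminus E)\le\omega_0(\Delta)/2$. Hence
$$\omega(E)\ge\int_ED\,d\omega_0\ge\tfrac14\exp(-4C_2)\,\omega(\Delta).$$
The measures $\omega$ and $\sigma$ are doubling and $\partial\Omega$ is compact. For such measures this implication, valid on all small surface balls, is the criterion of Coifman and Fefferman \cite{CF} for $\omega\in A_\infty(d\sigma)$.
\end{proof}

\end{document}
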